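\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{convention}{Convention}

\title{A short proof of Engbers' theorem on $H$-colorings of connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Engbers proved that if $H$ is connected and non-regular and $n$ is large, then $K_{\delta,n-\delta}$ has more $H$-colorings than every other connected $n$-vertex graph of minimum degree at least $\delta\geq 2$. We give a short, self-contained proof. It replaces the stability argument by one non-increasing sequence, obtained by counting colorings along a depth-first search. With a different vertex order, the same count gives Guggiari and Scott's extension to regular $H$ for $\delta\geq 3$, with a threshold for $n$ whose order of magnitude is best possible for proper colorings when $\delta$ is fixed.
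\end{abstract}

\section{Introduction and statement of results}

Let $G$ be a finite simple graph, and let $H$ be a finite graph in which loops, but not multiple edges, are allowed. An \emph{$H$-coloring} of $G$ is a map $V(G)\to V(H)$ that sends adjacent vertices to adjacent vertices. We call the vertices of $H$ \emph{colors}, and write $\hom(G,H)$ for the number of such maps. This number counts proper $q$-colorings when $H=K_q$, and independent sets when $H$ is an edge with a loop at one end.

The problem of maximizing $\hom(G,H)$ has been studied over many families of graphs $G$. Sidorenko \cite{Sidorenko} showed that the star is a maximizer among $n$-vertex trees, and hence among connected $n$-vertex graphs. Among $n$-vertex graphs of minimum degree at least $\delta$, with $n\geq 2\delta$, Cutler and Radcliffe \cite{CutlerRadcliffe} showed that $K_{\delta,n-\delta}$ has the most independent sets. Engbers \cite{Engbers15} began the study of this family for general $H$, where disconnected graphs can do better.

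\begin{convention}
The degree of a color $a$ is the size of its neighborhood $N(a)$, so a loop counts once. Throughout, $q$ is the number of vertices of $H$ and $\Delta$ is its maximum degree.
\end{convention}

For connected non-regular $H$ and large $n$, Engbers and Galvin \cite{EngbersGalvin} identified $K_{2,n-2}$ as the unique maximizer among $2$-connected graphs. Engbers \cite{Engbers17} then proved the following theorem, with an unspecified threshold for $n$. Our purpose is to give it a simpler proof.

\begin{theorem}\label{thm-main}
Let $\delta\geq 2$, let $H$ be connected and non-regular, and let $n>q^2\Delta^{q+\delta}$. Every connected $n$-vertex graph $G$ of minimum degree at least $\delta$ satisfies
\[
\hom(G,H)\leq\hom(K_{\delta,n-\delta},H),
\]
and equality holds only for $G=K_{\delta,n-\delta}$.
\end{theorem}

As observed in \cite{Engbers17}, this settles the problem for $k$-connected graphs, since they have minimum degree at least $k$.

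\begin{corollary}
Let $k\geq 2$, let $H$ be connected and non-regular, and let $n>q^2\Delta^{q+k}$. Then $K_{k,n-k}$ has more $H$-colorings than every other $k$-connected $n$-vertex graph.
\end{corollary}

The proof in \cite{Engbers17} determines the structure of an extremal graph in stages. It excludes long paths by an eigenvalue estimate, builds a vertex cover of bounded size from paths and cycles, extracts a complete bipartite subgraph of linear size, and then estimates the colorings around that subgraph. Guggiari and Scott \cite{GuggiariScott}, who removed the non-regularity hypothesis for $\delta\geq 3$, reach the same subgraph through the Erd\H{o}s--P\'osa theorem.

We use none of this structure. If $G\neq K_{\delta,n-\delta}$ has at least as many colorings as $K_{\delta,n-\delta}$, then \emph{every} set of $\delta$ vertices must often receive colors with fewer than $\Delta$ common neighbors. So when $G$ is built one vertex at a time, a normalized count of colorings falls by a fixed amount at each vertex with $\delta$ earlier neighbors. It also falls along each path of $q$ new vertices. In a depth-first search one of these two events occurs every $q$ steps, and this bounds $n$.

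Several ingredients come from the earlier work, and all of these are proved below. The lower bound (\ref{eqn-lb}) and Lemma \ref{lem-walks}(i) go back to \cite{Engbers15}; the latter is the four-vertex case of the path lemma used in \cite{EngbersGalvin,Engbers17,GuggiariScott}. The two comparisons in the proof of Lemma \ref{lem-deficient} are adapted from the last stage of those three papers, where they are applied to the small side of the complete bipartite subgraph. What is new is to apply them to an arbitrary set and add up the resulting losses, which makes finding that subgraph unnecessary.

The method also gives an explicit form of the theorem of Guggiari and Scott. For this result alone we quote a theorem, on spanning trees with many leaves.

\begin{theorem}\label{thm-regular}
Let $\delta\geq 3$, and let $H$ be a connected graph with at least one edge that is neither a fully looped complete graph nor $K_{\Delta,\Delta}$. Then the conclusion of Theorem \ref{thm-main} holds for all $n\geq 4(\delta+1)(\delta+4)\Delta\ln q$.
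\end{theorem}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-regular}}

In this section $G$ is a connected $n$-vertex graph of minimum degree at least $\delta\geq 2$. The graph $H$ is as in Theorem \ref{thm-regular}, which includes every connected non-regular graph. In particular $q\geq\Delta\geq 2$. We repeatedly use the fact that a vertex with a colored neighbor has at most $\Delta$ available colors.

Call an assignment of colors to a set of $\delta$ vertices \emph{full} if the colors have $\Delta$ common neighbors in $H$, and \emph{deficient} otherwise. Let $s$ be the number of full assignments. Using a single color of degree $\Delta$ shows that $s\geq 1$, and coloring the side of size $\delta$ first shows that
\begin{equation}\label{eqn-lb}
\hom(K_{\delta,n-\delta},H)\geq s\Delta^{n-\delta}.
\end{equation}

A \emph{depth-first order} of $V(G)$ from a non-empty set $Y$ is obtained as follows. List $Y$ first. Then repeatedly append an unlisted neighbor of the last listed vertex if there is one, and otherwise any unlisted vertex with a listed neighbor. Each vertex outside $Y$ then has an earlier neighbor. Moreover, it is either adjacent to its successor or a \emph{dead end}, meaning that all of its neighbors are earlier.

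\begin{lemma}\label{lem-walks}
Let $a$ and $b$ be colors, possibly equal.
\begin{enumerate}
\item[(i)] At most $\Delta^2-1$ pairs $(x,y)\in N(a)\times N(b)$ satisfy $x\sim y$.
\item[(ii)] If $H$ is non-regular, then at most $\Delta^q-1$ walks of $q$ steps start at $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, then $N(a)$ and $N(b)$ have size $\Delta$ and are completely joined. Thus $N(x)=N(b)$ for all $x\in N(a)$, and $N(y)=N(a)$ for all $y\in N(b)$. Being connected, $H$ is then $K_{\Delta,\Delta}$ if the two sets are disjoint, and a fully looped complete graph if they meet.

For (ii), each step has at most $\Delta$ choices, and some walk from $a$ reaches a color of degree less than $\Delta$ within $q-1$ steps.
\end{proof}

\begin{lemma}\label{lem-deficient}
Suppose that $G\neq K_{\delta,n-\delta}$ and $\hom(G,H)\geq\hom(K_{\delta,n-\delta},H)$. Then for every set $Y$ of $\delta$ vertices, at least $\Delta^{n-\delta-2}$ of the $H$-colorings of $G$ are deficient on $Y$.
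\end{lemma}

\begin{proof}
First, $G-Y$ has an edge. Otherwise the degree condition makes $G$ a copy of $K_{\delta,n-\delta}$ with at least one edge added inside $Y$. Take a color $a$ of degree $\Delta$. By Lemma \ref{lem-walks}(i) there are $x,y\in N(a)$, possibly equal, with $x\not\sim y$. Put $x$ on one end of an added edge, $y$ on the rest of $Y$, and $a$ everywhere else. This colors $K_{\delta,n-\delta}$ but not its supergraph $G$, contrary to the hypothesis.

It follows that in a depth-first order from $Y$, some vertex outside $Y$ is not a dead end. Let $u$ be the last such vertex and $v$ its successor. Then $u\sim v$, and $v$ is a dead end of degree at least $2$, so both $u$ and $v$ have a neighbor before $u$. Fix a full assignment on $Y$ and color the other vertices in order. By Lemma \ref{lem-walks}(i) the pair $(u,v)$ has at most $\Delta^2-1$ choices, so at most $s(\Delta^2-1)\Delta^{n-\delta-2}$ colorings of $G$ are full on $Y$. Since $\hom(G,H)\geq s\Delta^{n-\delta}$ by (\ref{eqn-lb}), at least $s\Delta^{n-\delta-2}$ are deficient.
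\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that $G$ is a counterexample, so that Lemma \ref{lem-deficient} applies. Take a depth-first order $v_1,\ldots,v_n$ from a single vertex. Let $G_i$ be the subgraph induced by $v_1,\ldots,v_i$, and put
\[
p_i=\frac{\hom(G_i,H)}{\Delta^{i-\delta}}.
\]
Every vertex after the first has an earlier neighbor. Together with (\ref{eqn-lb}), this gives
\begin{equation}\label{eqn-monotone}
q\Delta^{\delta-1}=p_1\geq p_2\geq\cdots\geq p_n\geq s\geq 1.
\end{equation}

Suppose that $v_j$ has a set $Y$ of $\delta$ earlier neighbors, and let $B$ be the number of colorings of $G_{j-1}$ that are deficient on $Y$. Each of these has at most $\Delta^{n-j+1}$ extensions to $G$, so $B\geq\Delta^{j-\delta-3}$ by Lemma \ref{lem-deficient}. Each also leaves at most $\Delta-1$ colors for $v_j$, so $\hom(G_j,H)\leq\Delta\hom(G_{j-1},H)-B$. Hence
\begin{equation}\label{eqn-drop}
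p_{j-1}-p_j\geq \frac{B}{\Delta^{j-\delta}}\geq\Delta^{-3}.
\end{equation}

Now consider a block $v_{i+1},\ldots,v_{i+q}$ of consecutive vertices, where $i\geq 1$. If it contains a dead end, then (\ref{eqn-drop}) applies to that vertex. If not, the block is a path whose first vertex has a neighbor in $G_i$. By Lemma \ref{lem-walks}(ii), each coloring of $G_i$ then has at most $\Delta^q-1$ extensions to $G_{i+q}$, so $p_i-p_{i+q}\geq\Delta^{-q}p_i\geq\Delta^{-q}$. As $q\geq 2$, in both cases
\[
p_i-p_{i+q}\geq\Delta^{-q-1}.
\]
Since $n>q^2\Delta^{q+\delta}$, there are $q\Delta^{q+\delta}$ disjoint blocks. Summing over them gives $p_1-p_n\geq q\Delta^{\delta-1}=p_1$, which contradicts $p_n\geq 1$.
\end{proof}

For $\delta\geq 3$ we can choose an order in which (\ref{eqn-drop}) applies to a positive fraction of the vertices, and so non-regularity is no longer needed.

\begin{proof}[Proof of Theorem \ref{thm-regular}]
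Suppose that $G$ is a counterexample. Every connected $n$-vertex graph of minimum degree at least $3$ has a spanning tree with at least $n/4+2$ leaves; see Kleitman and West \cite{KleitmanWest}. List the non-leaves of such a tree so that each after the first has an earlier neighbor, and then list the leaves in uniformly random order. A leaf comes after $\delta$ specified neighbors in $G$ with probability at least $1/(\delta+1)$. So we may fix an order in which the number $t$ of vertices with at least $\delta$ earlier neighbors satisfies $n<4(\delta+1)t$.

Define $G_i$ and $p_i$ from this order. Both (\ref{eqn-monotone}) and (\ref{eqn-drop}) still hold, since all they require of the order is that each vertex after the first has an earlier neighbor. Let $v_j$ be one of the $t$ vertices, with $Y$ and $B$ as before. Since $G_{j-1}$ is connected, at most $s\Delta^{j-1-\delta}$ of its colorings are full on $Y$. Thus $B\geq(p_{j-1}-s)\Delta^{j-1-\delta}$, and the first inequality of (\ref{eqn-drop}) gives
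\[
p_j-s\leq\left(1-\frac1\Delta\right)(p_{j-1}-s).
\]
If $v_k$ is the last of the $t$ vertices, it follows that
\[
\Delta^{-3}\leq p_{k-1}-p_k\leq p_{k-1}-s\leq q\Delta^{\delta-1}e^{-(t-1)/\Delta}.
\]
Using $2\leq\Delta\leq q$, we get $t\leq 1+\Delta\ln(q\Delta^{\delta+2})\leq(\delta+4)\Delta\ln q$. Therefore $n<4(\delta+1)(\delta+4)\Delta\ln q$, a contradiction.
\end{proof}

\section{Concluding Remarks}

For fixed $\delta\geq 3$ and $H=K_q$, the threshold in Theorem \ref{thm-regular} has order $q\ln q$. A graph constructed in \cite{Engbers17} shows that this order cannot be lowered. Let $n=m(\delta+1)$, and form $G^*$ from $m$ disjoint copies of $K_{\delta+1}$ by placing a star on a set containing one vertex from each copy. If $q\to\infty$ and $n=(1+o(1))q\ln q$, then
\[
\hom(G^*,K_q)=q(q-1)^{m-1}\prod_{i=1}^{\delta}(q-i)^m=q^{\,n-\frac{\delta}{2}-\frac{1}{\delta+1}+o(1)}.
\]
On the other hand, sorting colorings by the number $k$ of colors on the side of size $\delta$ gives
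\[
\hom(K_{\delta,n-\delta},K_q)\leq\sum_{k=1}^{\delta}k^\delta q^k(q-k)^{n-\delta}=q^{\,n-\delta+o(1)},
\]
which is smaller for large $q$. This leaves the constant to be determined.

\begin{question}
Fix $\delta\geq 3$, and let $n_0(q)$ be the least threshold for which Theorem \ref{thm-regular} holds with $H=K_q$. Does $n_0(q)/(q\ln q)$ converge, and if so, to what?
\end{question}

The threshold in Theorem \ref{thm-main} was chosen to keep the proof short, and Theorem \ref{thm-regular} offers an alternative only when $\delta\geq 3$.

\begin{question}
For $\delta=2$, what is the best threshold in Theorem \ref{thm-main} as a function of $q$ and $\Delta$?
\end{question}

\end{document}
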